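# A short proof of the finite-size scaling law for the core of a random hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembo and Montanari found the first two terms of the probability that a random hypergraph in the critical window has a nonempty 2-core. We give a short proof. We treat building the hypergraph and peeling it as one process, and show that the outcome is decided by one explicit scalar martingale with bounded increments. Skorokhod embedding then gives the theorem. A short additional argument improves the best known error term from $O(n^{-1/4+\varepsilon})$ to $O(n^{-1/3+\varepsilon})$.

## 1. Introduction

Fix $l\ge3$. Take $m=\lfloor n\rho\rfloor$ vertices and $n$ hyperedges, each a list of $l$ independent uniform vertices. The *core* is the largest set of hyperedges in which no vertex appears exactly once, counting multiplicity. Let $P_l(n,\rho)$ be the probability that the core is nonempty.

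Let $\mu$ be the positive root of $e^\mu-1=(l-1)\mu$, and put
$$u=1-e^{-\mu},\qquad \rho_c=\frac{lu^{l-1}}{\mu},\qquad b=\frac{lu^l}{l-1},\qquad \sigma^2=b(u-b),\qquad \kappa=\mu^2e^{-\mu},$$
$$F=\frac{e^\mu-l+1}{lu^l},\qquad G=\frac{l-2}{l-1},\qquad \alpha=\frac\sigma\kappa,\qquad \beta=\frac{G^{2/3}F^{-1/3}}{\sigma}.$$
Let $W$ be a two-sided standard Brownian motion, and put
$$Z=\max_{t\in\mathbb R}\,\bigl(W(t)-t^2/2\bigr),\qquad \Omega=\mathbb EZ .$$
Write $\Phi$ for the standard normal distribution function.

**Theorem 1.** *For every $r\in\mathbb R$ and every $\eta<1/3$,*
$$P_l(n,\rho_c+rn^{-1/2})=\Phi(-r/\alpha)+\beta\,\Omega\,\Phi'(-r/\alpha)\,n^{-1/6}+O(n^{-\eta}).$$
*The constants $\rho_c,\alpha,\beta$ equal the constants $\rho_c,\alpha_l,\beta_l$ of Dembo and Montanari* [8, Theorem 2.3].

Groeneboom [9, Theorem 3.1 and (5.2)] showed that $\max_{t\ge0}(W(t)-t^2/2)$ has distribution function
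$$\mathcal K(z)=\frac12\int_{-\infty}^{\infty}\frac{\mathrm{Ai}(iy)\,\mathrm{Bi}(2^{1/3}z+iy)-\mathrm{Ai}(2^{1/3}z+iy)\,\mathrm{Bi}(iy)}{\mathrm{Ai}(iy)}\,dy,\qquad z\ge0.$$
Hence $\Omega=\int_0^\infty(1-\mathcal K(z)^2)\,dz$, which is the expression in [8]. We use this formula only to evaluate $\Omega$. Numerically, $\Omega=0.99619\ldots$ [11].

### Previous results

Amraoui, Montanari, Richardson and Urbanke [1] obtained the leading term and conjectured the expansion, with error $O(n^{-1/3})$. Dembo and Montanari [8] proved the expansion for $\eta<5/26$.

The proof in [8] finds the transition kernel of a two-dimensional Markov chain by enumeration. It approximates this kernel and the initial law by local limit theorems. It then couples the chain to two auxiliary chains and applies Sakhanenko's strong approximation.

Szczegot [15] adapted these couplings to general density dependent chains and to irregular hypergraphs. He simplified the final Gaussian analysis and reached $\eta<1/4$. I know of no other proof of the expansion, and of no better exponent.

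### What is new

1. **A simpler proof.** Sections 2–5 prove the expansion for $\eta<1/4$, and Section 6 matches the constants. This gives the full theorem of [8]. The proof needs no enumeration of kernels, local limit theorem, auxiliary chain, or Hungarian-type approximation. It also needs no separate limit theorem for the initial degrees. One telescoping identity (Lemma 3) gives the concentration, the martingale and its conditional variances. The covariance equation of [8] appears only in Section 6, because [8] defines its constants through it.
2. **A better error term.** Section 7 extends the range to $\eta<1/3$. Up to a factor $n^\varepsilon$, this is the error predicted in [1] and [8, Remark 2.4].

I do not treat the irregular ensembles of [15].

### Credit

The balls-and-bins description of peeling follows Janson and Luczak [12, 13] and Cain and Wormald [6]. Bollobás and Riordan [4] approximate an exploration process by a curve plus one martingale. The role of Brownian motion with parabolic drift goes back to Daniels and Barbour (see [3, 7]), and for cores to [1, 8].

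Lemma 2 is a standard first-moment bound. Section 7 uses Lindeberg's method with Gaussian smoothing, as in Bolthausen [5]. Closed forms for scaling constants appear in [2, 14, 16], and I claim no novelty for having them. Wu [16] uses a linear predictor built from the degrees at the level of the Gaussian limit.

### Tools and notation

Besides basic properties of Brownian motion, we use three textbook facts about a martingale $M_k=\xi_1+\dots+\xi_k$.

* **Azuma's inequality.** If $|\xi_j|\le c$, then $\mathbb P(|M_k|\ge z)\le2e^{-z^2/(2kc^2)}$.
* **Burkholder's inequality** [10, Chapter 2]. For $q\ge2$, $\|M_k\|_q\le C_q\sqrt k\,\max_j\|\xi_j\|_q$.
* **Skorokhod embedding** [10, Theorem A.1]. If the $\xi_j$ are bounded, one can realize $M_k=B(S_k)$, where $B$ is a Brownian motion and $0=S_0\le S_1\le\cdots$ are stopping times. Given the past up to $S_{j-1}$, the mean of $S_j-S_{j-1}$ is $\mathbb E[\xi_j^2\mid\xi_1,\dots,\xi_{j-1}]$. Also $\mathbb E(S_j-S_{j-1})^q\le C_q\,\mathbb E|\xi_j|^{2q}$ for $q\ge1$.

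An event holds *with overwhelming probability* if it fails with probability $O(n^{-C})$ for every $C$. We write $X=\tilde O(c_n)$ if, for each $\varepsilon>0$, we have $|X|\le n^\varepsilon c_n$ with overwhelming probability. All such estimates are uniform in the time indices. By a union bound, they hold for all indices at once.

We write $t^+=\max(t,0)$ and $\nabla h(d)=h(d+1)-h(d)$. A Poisson variable with mean $\lambda$ is denoted $\Pi_\lambda$. It satisfies
$$\frac{d}{d\lambda}\mathbb Eh(\Pi_\lambda)=\mathbb E\nabla h(\Pi_\lambda),\qquad \mathbb E[\Pi_\lambda h(\Pi_\lambda)]=\lambda\,\mathbb Eh(\Pi_\lambda+1).\tag{1}$$

From now on $r$ is fixed and $P_n$ is the probability in Theorem 1. We put
$$\rho=m/n=\rho_c+rn^{-1/2}+O(1/n),\qquad N=ln,\qquad a=l/(l-1).$$

## 2. Balls, bins and the mean curve

**The process.** At steps $j=-N+1,\dots,0$, throw $N$ balls independently and uniformly into $m$ bins. Independently, group the balls uniformly at random into $n$ hyperedges of size $l$, and keep the grouping hidden. This produces our random hypergraph.

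Call a ball *light* if it is alone in its bin. We peel in rounds. In each round, remove the light ball with the smallest label. Then reveal and remove the other $l-1$ balls of its hyperedge, one at a time in random order. These latter removals are steps $j=1,2,\dots$. The removal of the light ball counts as part of the first step of its round. Given the history, each revealed ball is uniform among the balls present.

Let $D_i(k)$ be the load of bin $i$ after step $k$. Let $L_k$ be the number of light balls and $\mathcal F_k$ the history at that time. The process stops at the first multiple $\tau\ge0$ of $l-1$ with $L_\tau=0$. No hyperedge of the core is ever removed, so the $n-\tau/(l-1)$ remaining hyperedges form the core.

Some bin receives at least $d$ balls with probability at most $m(l/\rho)^d/d!$. Hence all loads are $\tilde O(1)$.

Put $w(t)=l-at$ and $\chi(d)=d\,\mathbf 1_{d\ge2}$. After step $k\ge0$ there are $nw(k/n)+O(1)$ balls, so
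$$L_k=nw(k/n)-\sum_i\chi(D_i(k))+O(1),\qquad 0\le k\le\tau.\tag{2}$$

**The mean curve.** Define
$$\lambda(t)=\begin{cases}(l+t)/\rho,&-l\le t\le0,\\ (l/\rho)\,(w(t)/l)^{1/a},&0\le t<l-1.\end{cases}$$
Thus $\lambda'=1/\rho$ for $t\le0$ and $\lambda'=-\lambda/w$ for $t>0$. At $t=0$ we take derivatives from the left.

Let $\psi(\lambda)=\mathbb E\chi(\Pi_\lambda)=\lambda(1-e^{-\lambda})$. We will see that $L_k/n$ follows the curve
$$y(t,\rho)=w(t)-\rho\psi(\lambda(t))=\rho\lambda\Bigl[(\rho\lambda/l)^{1/(l-1)}-(1-e^{-\lambda})\Bigr],\qquad t\ge0.$$

This has the sign of $\rho-l(1-e^{-\lambda})^{l-1}/\lambda$. The subtracted function has logarithmic derivative $(l-1)/(e^\lambda-1)-1/\lambda$. So it has a unique maximum, at $\lambda=\mu$, with value $\rho_c$. Also $\mu<l/\rho_c$. Therefore $y(\cdot,\rho)>0$ on $[0,l-1)$ exactly when $\rho>\rho_c$.

For $\rho=\rho_c$ we have $y\ge0$, with a single zero $t_c\in(0,l-1)$, at which $\lambda(t_c)=\mu$. The definitions give
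$$\mu e^{-\mu}=\frac u{l-1},\qquad \psi'(\mu)=au,\qquad w(t_c)=\rho_c\mu u=(l-1)b,\qquad \rho_c\mu^2e^{-\mu}=b.\tag{3}$$
Differentiation gives
$$\partial_\rho y=\lambda^2e^{-\lambda},\qquad \partial_t^2y=\frac{\rho\lambda}{w^2}\bigl[(a-1)\psi'(\lambda)-\lambda(2-\lambda)e^{-\lambda}\bigr].$$
So at $(t_c,\rho_c)$,
$$y=\partial_ty=0,\qquad \partial_\rho y=\kappa,\qquad \partial_t^2y=A:=F/(l-1)^2.\tag{4}$$
Here $A>0$, because $e^\mu>(e^\mu-1)/\mu=l-1$.

**Lemma 2.** *There is a constant $T\in(t_c,l-1)$ such that $P_n=\mathbb P(\tau\le nT)+O(n^{-1/2})$.*

*Proof.* A core with $s$ hyperedges uses at most $d=\lfloor ls/2\rfloor$ vertices. For $1\le s\le\varepsilon n$ with $\varepsilon$ small, the probability of such a core is at most
$$\binom ns\binom md\Bigl(\frac dm\Bigr)^{ls}\le\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{els}{2m}\Bigr)^{ls/2}\le\bigl(C\sqrt{s/n}\bigr)^s,$$
since $l\ge3$. If $C\sqrt\varepsilon\le1/2$, the sum over $s$ is at most $Cn^{-1/2}\sum_s\sqrt s\,2^{1-s}=O(n^{-1/2})$. Take $T=(l-1)(1-\varepsilon)$, with $\varepsilon$ small enough that $T>t_c$. ∎

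From now on all step indices are at most $nT$.

## 3. A martingale identity

Let $X_j$ be the number of *other* balls in the bin of the ball thrown or revealed at step $j$. Let $h$ be bounded, with $h(0)=0$ if $j\ge1$. Write $D_i=D_i(j-1)$. On $\{j\le\tau\}$,
$$\mathbb E[h(X_j)\mid\mathcal F_{j-1}]=\begin{cases}\dfrac1{n\rho}\sum_ih(D_i),&j\le0,\\[2mm] \dfrac1{nw(j/n)}\sum_iD_i\,h(D_i-1)+O(1/n),&j\ge1.\end{cases}\tag{5}$$
The condition $h(0)=0$ ensures that removing a light ball does not affect the second sum. Define the martingale differences
$$\xi_j[h]=\pm\bigl(h(X_j)-\mathbb E[h(X_j)\mid\mathcal F_{j-1}]\bigr)\mathbf 1_{j\le\tau}.$$
Throughout this section, $\pm$ means $+$ for $j\le0$ and $-$ for $j\ge1$.

To predict future loads, imagine an ideal bin. It gains balls at rate $1/\rho$ before time $0$, and afterwards loses each ball at rate $1/w(t)$. Let $\varphi:\mathbb Z_{\ge0}\to\mathbb R$ satisfy $\nabla\varphi=O(1)$. For $-l\le t\le s\le T$, put
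$$p=\frac{\lambda(s^+)}{\lambda(t^+)},\qquad \nu=\lambda(s)-p\lambda(t),\qquad f_{t,s}(d)=\mathbb E\varphi\bigl(\mathrm{Bin}(d,p)+\Pi_\nu\bigr),$$
with independent summands. This is the expected value of $\varphi$ at time $s$ for an ideal bin with load $d$ at time $t$. Note that $p\le1$ is bounded away from $0$, and that $\nu=0$ for $t\ge0$.

The function
$$g_{t,s}(d):=\nabla f_{t,s}(d)=p\,\mathbb E\nabla\varphi\bigl(\mathrm{Bin}(d,p)+\Pi_\nu\bigr)\tag{6}$$
is bounded. Differentiating in $\nu$ for $t\le0$, and in $p$ for $t>0$, gives
$$\partial_tf_{t,s}(d)=\begin{cases}-g_{t,s}(d)/\rho,&t\le0,\\ d\,g_{t,s}(d-1)/w(t),&t>0.\end{cases}\tag{7}$$
Applying (7) twice shows that $\partial_t^2f_{t,s}(d)=O(1+d^2)$ on each side of $0$.

**Lemma 3.** *Let $-N\le k\le nT$. If $k>0$, assume that $\varphi(0)=\varphi(1)=0$. On $\{k\le\tau\}$,*
$$\sum_i\varphi(D_i(k))-m\,\mathbb E\varphi(\Pi_{\lambda(k/n)})=\sum_{-N<j\le k}\xi_j[g_{j/n,k/n}]+\tilde O(1).$$
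*In particular, by Azuma's inequality, the left side is $\tilde O(\sqrt n)$.*

*Proof.* Write $f_j=f_{j/n,k/n}$, $g_j=\nabla f_j$ and $U_j=\sum_if_j(D_i(j))$. The left side is $U_k-U_{-N}$.

For $j\ge1$ we have $f_j(0)=f_j(1)=0$, so removing a light ball does not change the sum of $f_j$ over the bins. Hence, for all $j\le k$,
$$U_j-U_{j-1}=\pm g_j(X_j)+\sum_i(f_j-f_{j-1})(D_i(j-1)).$$
All loads are $\tilde O(1)$. By Taylor's formula at $t=j/n$, the last sum is therefore
$$\frac1n\sum_i\partial_tf_{t,k/n}(D_i(j-1))+\tilde O(1/n).$$
By (7) and (5), this equals $\mp\mathbb E[g_j(X_j)\mid\mathcal F_{j-1}]+\tilde O(1/n)$. Thus $U_j-U_{j-1}=\xi_j[g_j]+\tilde O(1/n)$. Sum over $j$. ∎

## 4. One martingale and a parabola

From now on $f_{t,s}$ and $g_{t,s}$ refer to $\varphi=\chi$. Since $\nabla\chi(d)=1-\mathbf 1_{d=0}+\mathbf 1_{d=1}$, formula (6) reads
$$g_{t,s}(d)=p+pe^{-\nu}\bigl[(\nu-1)(1-p)^d+dp(1-p)^{d-1}\bigr].$$
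As $p$ is bounded away from $0$, the second term and its derivatives in $(p,\nu)$ decay exponentially in $d$, uniformly in $t$ and $s$. This has two consequences:

* **(a)** $g_{t,s}(d)$ is Lipschitz in $(t,s,\rho)$, uniformly in $d$.
* **(b)** The functions $d\mapsto d\,g_{t,s}(d-1)$ and $d\mapsto d\,g_{t,s}(d-1)^2$ have uniformly bounded increments.

For $t\ge0$ we have $g_{t,s}(0)=0$, so the functions in (b) vanish at $d=0,1$.

We aim the prediction at the critical time. Put $g_t=g_{t,\max(t,t_c)}$, and define
$$v(t)=\rho|\lambda'(t)|\,\mathbb E\bigl[g_t(\Pi_{\lambda(t)})^2\bigr]-\Bigl(\rho|\lambda'(t)|\,\mathbb E\,g_t(\Pi_{\lambda(t)})\Bigr)^2\qquad\text{at }\rho=\rho_c.\tag{8}$$
The function $v$ is Lipschitz on $[-l,0]$ and on $(0,T]$.

It is also nonnegative, by Cauchy–Schwarz. Indeed, for $t\le0$ we have $\rho|\lambda'|=1$. For $t>0$ we have $g_t(0)=0$ and $\rho|\lambda'|\,\mathbb P(\Pi_\lambda\ge1)=\rho\psi(\lambda)/w\le1$, since $y(t,\rho_c)\ge0$.

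Let $\xi_j=\xi_j[g_{j/n}]$ for $j\le\tau$. For $j>\tau$, let $\xi_j$ be $\sqrt{v(j/n)}$ times an independent fair sign, which we include in $\mathcal F_j$. Then
$$M_k=\sum_{-N<j\le k}\xi_j$$
is a martingale with bounded increments.

**Lemma 4.** *We have*
$$\mathbb E[\xi_j^2\mid\mathcal F_{j-1}]=v(j/n)+\tilde O(n^{-1/2}).\tag{9}$$
*Moreover $v_c:=v(t_c)=G/(l-1)$ and $\int_{-l}^{t_c}v(t)\,dt=\sigma^2$. In particular $\sigma^2>0$.*

*Proof.* For $j>\tau$, (9) is immediate. For $j\le\tau$, put $t=j/n$ and take $h=g_t$ or $h=g_t^2$ in (5). By (b), Lemma 3 applies to the sums in (5). Together with (1), it gives
$$\mathbb E[h(X_j)\mid\mathcal F_{j-1}]=\rho|\lambda'(t)|\,\mathbb Eh(\Pi_{\lambda(t)})+\tilde O(n^{-1/2}).$$
Replacing $\rho$ by $\rho_c$ costs $O(n^{-1/2})$. This proves (9).

For the rest of the proof, $\rho=\rho_c$. At $t_c$ we have $g_t=\nabla\chi$ and $\rho|\lambda'|=1/u$. By (3),
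$$v_c=\frac{u+3\mu e^{-\mu}}u-a^2=\frac{l-2}{(l-1)^2}.$$

We integrate the two terms of (8) separately. For $t<t_c$ write $f=f_{t,t_c}$ and $g=g_t$, both evaluated at $\Pi_{\lambda(t)}$. By (7) and (1), $\mathbb E[f\,\partial_tf]$ equals $-\lambda'\,\mathbb E[fg]$ for $t<0$, and $-\lambda'\,\mathbb E[(f+g)g]$ for $t>0$. In both cases
$$\frac d{dt}\mathbb E[f^2]=\lambda'\,\mathbb E[2fg+g^2]+2\,\mathbb E[f\,\partial_tf]=|\lambda'|\,\mathbb E[g^2].$$
At $t=-l$ the variable $f$ is the constant $\psi(\mu)$, and at $t=t_c$ it is $\chi(\Pi_\mu)$. So the first term of (8) integrates to
$$\rho_c\operatorname{Var}\chi(\Pi_\mu)=\rho_c(\mu^2+\mu u-\mu^2u^2)=(l+u)b.\tag{10}$$

By (6) and Poisson thinning, $\mathbb Eg=p\,\psi'(\mu)$ with $p=\mu/\lambda(t^+)$. By (3), $\rho|\lambda'|\,\mathbb Eg=lb/w(t^+)$. So the second term of (8) integrates to
$$(lb)^2\int_{-l}^{t_c}\frac{dt}{w(t^+)^2}=(lb)^2\Bigl(\frac1{aw(t_c)}+\frac1{l^2}\Bigr)=lb+b^2.\tag{11}$$
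The difference of (10) and (11) is $b(u-b)$. ∎

Fix $\delta\in(0,1/24)$, and put
$$k_c=\lfloor nt_c\rfloor,\qquad K=\lceil n^{2/3+\delta}\rceil,\qquad \omega=n^{1/6+2\delta}.$$
With $x$ ranging over the integers, define
$$\pi(x)=\kappa r\sqrt n+\frac{Ax^2}{2n},\qquad Y=\min_{|x|\le K}\bigl(\pi(x)-M_{k_c+x}\bigr).$$

**Lemma 5.** $\ \mathbb P(Y\le-\omega)-O(n^{-1/2})\le P_n\le\mathbb P(Y\le\omega)+O(n^{-1/2})$.

*Proof.* Let $0\le k\le nT$ and $x=k-k_c$. By (a), $g_{j/n,k/n}-g_{j/n}=O((1+|x|)/n)$ for all $j\le k$. By Azuma's inequality, on $\{k\le\tau\}$ the martingale sum in Lemma 3, for $\varphi=\chi$, equals $M_k+\tilde O((1+|x|)/\sqrt n)$. Also, by (4),
$$ny(k/n,\rho)=ny(k/n,\rho_c)+\kappa r\sqrt n+O(1+|x|/\sqrt n).$$
So (2) and Lemma 3 give, on $\{k\le\tau\}$,
$$L_k=\kappa r\sqrt n+ny(k/n,\rho_c)-M_k+\tilde O(1+|x|/\sqrt n).\tag{12}$$

Suppose that $|x|\le K$. By (4), $ny(k/n,\rho_c)=Ax^2/(2n)+O(n^{3\delta})$. Hence, on $\{k\le\tau\}$,
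$$L_k=\pi(x)-M_k+\tilde O(n^{1/6+\delta}).\tag{13}$$

Suppose that $|x|>K$. Since $t_c$ is the only zero of $y(\cdot,\rho_c)$ and $A>0$,
$$ny(k/n,\rho_c)\ge cx^2/n\ge cn^{\delta}|x|^{1/2}$$
for a constant $c>0$. Both $M_k-M_{k_c}$ and the error in (12) are $\tilde O(|x|^{1/2})$. So with overwhelming probability, for all such $k\le\tau$,
$$L_k>\pi(0)-M_{k_c}\ge Y.\tag{14}$$

The following two statements therefore hold with overwhelming probability. If $\tau\le nT$, then $L_\tau=0$, so (13) or (14) gives $Y\le\omega$. If $\tau>nT$, then $L_k\ge0$ for all $|x|\le K$, so (13) gives $Y>-\omega$. Now apply Lemma 2. ∎

## 5. Brownian motion

Let $B$ be a standard Brownian motion. The Brownian counterpart of $Y$ is
$$Y^\circ=\min_{|x|\le K}\bigl(\pi(x)-B(n\sigma^2+v_cx)\bigr).$$

**Lemma 6.** *Uniformly in $z\in\mathbb R$,*
$$\mathbb P(Y^\circ\le z)=\Phi(-r/\alpha)+\beta\,\Omega\,\Phi'(-r/\alpha)\,n^{-1/6}+O\bigl((|z|+\omega)/\sqrt n\bigr).$$

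*Proof.* Put $s=n\sigma^2$ and $\zeta=B(s)/\sqrt s$. Let $\zeta'$ be an independent standard normal variable. The Gaussian process $B(t)-\min(t,s)\,\zeta/\sqrt s$ is uncorrelated with $\zeta$. Hence
$$\tilde B(t)=B(t)+\min(t,s)\,(\zeta'-\zeta)/\sqrt s$$
is a Brownian motion independent of $\zeta$. For $|x|\le K$,
$$B(s+v_cx)=\sigma\sqrt n\,\zeta+\bigl[\tilde B(s+v_cx)-\tilde B(s)\bigr]+\tilde O(K/\sqrt n).$$
Allowing real $x$ in the definition of $Y^\circ$ changes it by $\tilde O(1)$.

Substitute $x=c_nt$, where $c_n=(v_cn^2/A^2)^{1/3}$. Then
$$Ac_n^2/n=\sqrt{v_cc_n}=(G^2n/F)^{1/3}=\sigma\beta n^{1/3}.$$
So the bracket minus $Ax^2/(2n)$ equals $\sigma\beta n^{1/3}(W(t)-t^2/2)$. Here $W$ is a two-sided Brownian motion independent of $\zeta$, and $|t|\le t_n:=K/c_n$, which has order $n^\delta$. Extend $W$ independently to all of $\mathbb R$.

Recall that $\mathbb P(\sup_{t\ge0}(W(t)-t)\ge h)=e^{-2h}$ for $h\ge0$. For large $n$ and $|t|\ge t_n$, we have $t^2/2\ge|t|+t_n$. So the maximum of $W(t)-t^2/2$ over $|t|\le t_n$ equals $Z$ with overwhelming probability. Likewise, $t^2/2\ge|t|-1/2$ shows that $\mathbb EZ^2<\infty$.

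We have shown that
$$Y^\circ=\sqrt n\,(\kappa r-\sigma\zeta)-\sigma\beta n^{1/3}Z+\tilde O(n^{1/6+\delta}),$$
with $\zeta$ and $Z$ independent. Condition on $Z$. Since $\Phi'$ is bounded,
$$\mathbb P(Y^\circ\le z)=\mathbb E\,\Phi\bigl(-r/\alpha+\beta n^{-1/6}Z\bigr)+O\bigl((|z|+\omega)/\sqrt n\bigr).$$
Expand $\Phi$ to first order. The remainder is $O(n^{-1/3}\,\mathbb EZ^2)=O(\omega/\sqrt n)$. ∎

**Proof of the expansion for $\eta<1/4$.** The error in (9) is bounded, so each of its $L^q$ norms is $O(n^{-1/2+\varepsilon})$. By the inequalities of Jensen and Markov, (9) therefore also holds for the filtration generated by $M$.

Embed $M_k=B(S_k)$, with $S_{-N}=0$. The increments of $S$, minus their conditional means, are martingale differences with bounded moments of every order. Burkholder's inequality and (9) give, for $k'<k$,
$$S_k-S_{k'}=\sum_{k'<j\le k}v(j/n)+\tilde O\bigl(\sqrt{k-k'}\bigr).\tag{15}$$
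By Lemma 4, for $|x|\le K$,
$$\sum_{-N<j\le k_c+x}v(j/n)=n\sigma^2+v_cx+O(K^2/n).$$
Hence $S_{k_c+x}=n\sigma^2+v_cx+\tilde O(\sqrt n)$.

Brownian motion oscillates by $\tilde O(\sqrt h)$ on a given interval of length $h$. Therefore $Y=Y^\circ+\tilde O(n^{1/4})$. Since $\omega\le n^{1/4}$, Lemmas 5 and 6 give the expansion. ∎

## 6. The constants are those of Dembo and Montanari

This section is pure calculus. We first recall the definitions in [8, Section 2].

Put $w=l(1-\theta)$. For a vector $\vec y=(y_1,y_2)$ with $y_1\ge0$, define $\lambda,p_0,p_1$ by
$$\frac{\lambda(e^\lambda-1)}{e^\lambda-1-\lambda}=\frac{w-y_1}{y_2},\qquad p_0=\frac{y_1}w,\qquad p_1=\frac{y_2\lambda^2}{w(e^\lambda-1-\lambda)}.$$
Let $V$ equal $(-1,0)$, $(1,-1)$, $(0,0)$ with probabilities $p_0$, $p_1$, $1-p_0-p_1$. The equations of [8] are
$$\frac{d\vec y}{d\theta}=(-1,0)+(l-1)\,\mathbb EV,\qquad \frac{dQ}{d\theta}=(l-1)\operatorname{Cov}V+\mathbb AQ+Q\mathbb A^{\mathsf T},$$
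where $\mathbb A$ is the Jacobian in $\vec y$ of the first right side. With $\gamma=l/\rho$, the initial values are
$$\vec y(0)=\rho\,(\gamma e^{-\gamma},\,1-e^{-\gamma}-\gamma e^{-\gamma}),$$
$$Q(0)=\rho e^{-2\gamma}\begin{pmatrix}\gamma(e^\gamma-1+\gamma-\gamma^2)&-\gamma(e^\gamma-1-\gamma^2)\\-\gamma(e^\gamma-1-\gamma^2)&(1+\gamma)(e^\gamma-1-\gamma)-\gamma^3\end{pmatrix}.$$
The critical density is the infimum of the $\rho$ for which $y_1>0$ on $[0,1)$. At that density, and at the zero $\theta_c\in(0,1)$ of $y_1$, one sets
$$\alpha_l=\frac{\sqrt{Q_{11}}}{\partial_\rho y_1},\qquad \beta_l=\frac{\bigl((l-1)\operatorname{Var}V_1\bigr)^{2/3}\,(\partial_\theta^2y_1)^{-1/3}}{\sqrt{Q_{11}}}.$$

**Change of variables.** Put $t=(l-1)\theta$ and $z=(w-y_1,y_2)^{\mathsf T}$. Let a dot denote $w\,d/dt$. Let $\hat Q$ be $Q$ with the signs of its off-diagonal entries reversed. The equations become
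$$\dot z=-R(z),\qquad \dot{\hat Q}=\Gamma-RR^{\mathsf T}/w+J\hat Q+\hat QJ^{\mathsf T},\tag{16}$$
where $J$ is the Jacobian of $-R$, and
$$R_2=\frac{z_2\lambda^2}{e^\lambda-1-\lambda},\qquad R_1=z_1+R_2,\qquad \Gamma=R_2\begin{pmatrix}4&2\\2&1\end{pmatrix}+(z_1-R_2)\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
The map $R$ depends only on $z$ and is homogeneous of degree one. By Euler's identity and the chain rule,
$$\dot z=Jz,\qquad \dot R=JR.\tag{17}$$

**The mean.** Let $h(d)=\mathbf 1_{d\ge2}\,(d,1)^{\mathsf T}$. Take expectations at $\Pi_{\lambda(t)}$, with $\lambda(t)$ as in Section 2, so that $\dot\lambda=-\lambda$. For $z=\rho\,\mathbb Eh$, the implicitly defined $\lambda$ equals $\lambda(t)$, and
$$R=\rho\lambda\,\mathbb E\nabla h,\qquad \Gamma=\rho\lambda\,\mathbb E[\nabla h\,\nabla h^{\mathsf T}].$$
By (1), this $z$ solves (16), and it has the right initial value.

Thus $y_1=y(t,\rho)$ as long as the latter is nonnegative, and in particular for all $\rho\ge\rho_c$. The critical densities therefore agree. By (4), $\partial_\rho y_1=\kappa$ and $\partial_\theta^2y_1=F$ at the critical point. There $p_0=0$ and, by (3), $p_1=1/(l-1)$. Hence $(l-1)\operatorname{Var}V_1=G$.

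**The covariance.** Put $\Sigma=\rho\,\mathbb E[hh^{\mathsf T}]$ and $e_1=(1,0)^{\mathsf T}$. By (1), the columns of $\Sigma$ are $R+\lambda z$ and $z$. So (17) gives
$$\dot\Sigma=J\Sigma-\lambda ze_1^{\mathsf T}.$$
Since $\nabla h=e_1$ wherever $h\neq0$, (1) also gives
$$-\dot\Sigma=\rho\lambda\,\mathbb E\nabla(hh^{\mathsf T})=\Gamma+\lambda(ze_1^{\mathsf T}+e_1z^{\mathsf T}).$$
Add the first identity, its transpose and the second identity. The result is $\dot\Sigma=\Gamma+J\Sigma+\Sigma J^{\mathsf T}$. The dot derivative of $1/(aw)$ is $1/w$. Using (17) again, we see that
$$\hat Q=\Sigma-\frac{zz^{\mathsf T}}\rho-\Bigl(\frac1{aw}+\frac1{l^2}\Bigr)RR^{\mathsf T}$$
solves (16).

At $t=0$ this matrix is $\rho\,(\operatorname{Cov}h-\gamma\,\mathbb E\nabla h\,\mathbb E\nabla h^{\mathsf T})$. Substituting
$$\mathbb Eh=\begin{pmatrix}\psi(\gamma)\\1-e^{-\gamma}-\gamma e^{-\gamma}\end{pmatrix},\qquad \mathbb E\nabla h=\begin{pmatrix}\psi'(\gamma)\\ \gamma e^{-\gamma}\end{pmatrix},\qquad \mathbb E[h_1^2]=\gamma^2+\psi(\gamma)$$
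gives the required initial value.

At the critical point $R_1=\rho_c\mu\psi'(\mu)=lb$. So $Q_{11}$ is the difference of (10) and (11), which is $\sigma^2$. Hence $\alpha_l=\alpha$ and $\beta_l=\beta$. This completes the proof of [8, Theorem 2.3]. ∎

## 7. The exponent 1/3

The only loss beyond $n^{-1/3+2\delta}$ came from embedding the long initial part of $M$. We now treat that part by Lindeberg's method instead.

Put $k_0=k_c-2K$ and $B'(t)=B(S_{k_0}+t)-B(S_{k_0})$. This is a Brownian motion independent of $M_{k_0}$. By (15), for $|x|\le K$,
$$S_{k_c+x}-S_{k_0}=v_c(2K+x)+\tilde O(K^2/n).$$
Hence
$$Y=Y'-M_{k_0}+\tilde O(n^{1/6+\delta}),\qquad\text{where}\quad Y'=\min_{|x|\le K}\bigl(\pi(x)-B'(v_c(2K+x))\bigr).\tag{18}$$

For $-N\le j\le k_0$, put $s_j=\sum_{j<i\le k_0}v(i/n)$ and $d_j=K+k_0-j$. Let $H_j$ be the distribution function of $Y'-\sqrt{s_j}\,\zeta$, where $\zeta$ is an independent standard normal variable.

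The variable $Y'$ is $-B'(v_cK)$ plus a variable independent of it. So $H_j$ is the convolution of a distribution function with a normal density of variance $v_cK+s_j$. This variance is at least $cd_j$ for a constant $c>0$, because $v\ge0$ everywhere and $v\ge v_c/2$ near $t_c$. Therefore
$$\|H_j''\|_\infty=O(d_j^{-1}),\qquad \|H_j'''\|_\infty=O(d_j^{-3/2}).$$

We have $H_{j-1}(z)=\mathbb EH_j(z+\sqrt{v(j/n)}\,\zeta)$. To compare this Gaussian step with the step $\xi_j$, expand $H_j$ to second order at $z+M_{j-1}$. The linear terms have mean zero, and (9) controls the difference of the quadratic terms. So, uniformly in $z$,
$$\bigl|\mathbb EH_j(z+M_j)-\mathbb EH_{j-1}(z+M_{j-1})\bigr|=O\bigl(n^{-1/2+\delta}d_j^{-1}+d_j^{-3/2}\bigr).$$
The sum of these errors is $O(n^{-1/2+\delta}\log n+K^{-1/2})=O(n^{-1/3})$. Thus
$$\mathbb P(Y'-M_{k_0}\le z)=\mathbb P\bigl(Y'-\sqrt{s_{-N}}\,\zeta\le z\bigr)+O(n^{-1/3}).\tag{19}$$

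By Lemma 4, $s_{-N}=n\sigma^2-2v_cK+O(K^2/n)$. So $\sqrt{s_{-N}}=\sqrt{n\sigma^2-2v_cK}+O(1)$. Moreover, $Y'-\sqrt{n\sigma^2-2v_cK}\,\zeta$ has exactly the law of $Y^\circ$. Lemma 5, (18) and (19) now give
$$\mathbb P(Y^\circ\le-3\omega)-O(n^{-1/3})\le P_n\le\mathbb P(Y^\circ\le3\omega)+O(n^{-1/3}).$$
By Lemma 6, the expansion holds with error $O(n^{-1/3+2\delta})$. Since $\delta>0$ can be taken arbitrarily small, Theorem 1 follows. ∎
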